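\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbf P}
\renewcommand{\O}{\mathcal O}

\title{Counting planes in a hypersurface with a Wronskian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the bound of Patel, Riedl, Smith and Tseng on the number of planes in a smooth hypersurface of degree $d\geq 5$ in $\P^5$. A Wronskian shows that each plane produces a simple zero of a section of a globally generated vector bundle. The argument also yields the sharper cubic bound of Beheshti and Mukhopadhyay, and extends it to $d=5$.
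\end{abstract}
\maketitle

\section{Introduction}

Throughout, the ground field $k$ has characteristic zero, and we may take it to be algebraically closed. The purpose of this note is to bound the number of $2$-planes in a smooth hypersurface $X\subset\P^5$ of degree at least $5$ without finding the dimension of any space of highly tangent lines. Everything rests on one observation: {\sl a general pointed line in a plane $\Lambda\subset X$ cannot leave $\Lambda$, even to first order, while keeping contact of order at least six with $X$ at its marked point.}

From it we deduce the following theorem of Patel, Riedl, Smith and Tseng.

\begin{theorem}[{\cite[Theorems 1.2 and 4.1]{PRST}}]\label{theorem:quartic}
The number of $2$-planes in a smooth hypersurface $X\subset\P^5$ of degree $d\geq 5$ does not exceed $35d^4-150d^3+120d^2$.
\end{theorem}

Counting linear spaces by means of highly tangent lines goes back to the work of Salmon and Segre on surfaces in $\P^3$ \cite{Segre}. The proof in \cite{PRST} first shows that the space of pointed lines having contact of order at least five with $X$ has the expected dimension. That step uses logarithmic tangent sheaves, a theorem of Landsberg, the second fundamental form, and the classification of varieties with many lines. The same paper observes that the analogous statement for order six would give a cubic bound \cite[Remark 4.2]{PRST}. Beheshti and Mukhopadhyay \cite{BM} recently proved that statement, by a further case analysis and a vanishing theorem on ruled surfaces, and so obtained the cubic bound for $d\geq 6$. Our argument leads to this stronger bound directly.

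\begin{theorem}\label{theorem:cubic}
The number of $2$-planes in a smooth hypersurface $X\subset\P^5$ of degree $d\geq 5$ does not exceed $225d^3-1370d^2+1800d$.
\end{theorem}

Both earlier proofs control every component of the contact locus. We look only at the points that come from planes, and show that after slicing they are simple zeros of the contact equations. Simple zeros survive when the equation of $X$ is perturbed, so the rest of the locus does not matter. In particular, the dimension theorems of \cite{PRST} and \cite{BM} are neither used nor reproved here.

The exponent $3$ is optimal, since the Fermat hypersurface has $15d^3$ planes. For cubic fourfolds the exact maximum is $405$ \cite{DIO}. We comment on the hypothesis $d\geq5$ in Remark~\ref{remark:degrees}.

\medskip
\textbf{Attribution:} The idea of slicing the sixth order contact locus, and the cubic polynomial that results, are from \cite{PRST}. Lemma~\ref{lemma:independent} is a special case of a result of Harima, Migliore, Nagel and Watanabe \cite[Corollary 2.2]{HMNW}, who derive it from the Grauert--M\"ulich theorem. The direct proof below is the usual argument for that theorem \cite[Chapter II, \S2]{OSS}, carried out in coordinates. The Jacobian of the contact equations is interpreted as a Wronskian, for general hypersurfaces, by McKean, Muratore and Ong \cite[Theorem 1.1]{MMO}. None of these results is assumed in what follows.

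\section{Linear relations along a general line}\label{section:relations}

This section takes place in $\P^2$. Fix forms $g_1,g_2,g_3\in k[x_0,x_1,x_2]$ of degree $e\geq 4$ with no common zero in $\P^2$. By a {\sl pointed line} we mean a pair $(\ell,p)$ consisting of a line $\ell$ and a point $p\in\ell$. Our aim is to show that a general pointed line has the following property.

\begin{definition}\label{definition:ordinary}
A pointed line $(\ell,p)$ in $\P^2$ is {\sl ordinary} if, for every nonzero triple $(m_1,m_2,m_3)$ of linear forms on $\ell$, the form $\sum m_i\,g_i|_\ell$ is nonzero and vanishes to order at most $5$ at $p$.
\end{definition}

Let $a,b,u$ be indeterminates, and put
\[
K=k(a,b),\qquad v=a+bu .
\]
The inclusion $k[u,v]\subset K[u]$ is restriction from the affine plane to its generic line, and $K(u)=k(u,v,b)$. We identify $g_i$ with $g_i(1,u,v)$ and write $g=(g_1,g_2,g_3)$. A vector of polynomials is {\sl primitive} if its entries have no common factor, and its {\sl degree} is the largest degree of an entry. The three forms have no common factor, and in particular are not all divisible by $x_0$. Hence $g\in k[u,v]^3$ is primitive of total degree $e$.

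\begin{lemma}\label{lemma:degree}
Let $w\in k[u,v]^3$ be primitive of total degree $r$. Then any nonzero vector in $K[u]^3$ that is a $K(u)$-multiple of $w$ has degree at least $r$ in $u$.
\end{lemma}

\begin{proof}
The entries of $w$ have finitely many common zeros, all with coordinates in $k$, and the generic line $v=a+bu$ contains no such point. So $w$ remains primitive in $K[u]^3$, and the multiplier must lie in $K[u]$. Moreover $w$ has degree $r$ in $u$, because a nonzero form $\phi(u,v)$ of degree $r$ has leading term $\phi(1,b)u^r$.
\end{proof}

\begin{lemma}\label{lemma:independent}
The six polynomials $g_1,g_2,g_3,ug_1,ug_2,ug_3\in K[u]$ are linearly independent over $K$.
\end{lemma}

\begin{proof}
Otherwise $m\cdot g=0$ for some nonzero $m\in K[u]^3$ of degree at most $1$. Consider the derivation
\[
D=\frac{\partial}{\partial b}-u\frac{\partial}{\partial a}
\]
of $k(a,b,u)=k(u,v,b)$. Since $Du=Dv=0$ and $Db=1$, its kernel is $k(u,v)$. In particular $Dg=0$, so that
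\[
m\cdot g=Dm\cdot g=0 .
\]
The cross product $m\times Dm$ is therefore a $K(u)$-multiple of $g$. But $Dm\in K[u]^3$ has degree at most $2$, so $m\times Dm$ has degree at most $3<e$. By Lemma~\ref{lemma:degree}, $m\times Dm=0$.

This says that $D(m_i/m_j)=0$, that is $m_i/m_j\in k(u,v)$, whenever $m_j\neq0$. So $m$ is a $K(u)$-multiple of a primitive vector $w\in k[u,v]^3$, and $w$ has total degree at most $1$ by Lemma~\ref{lemma:degree}. Homogenizing $w\cdot g=0$ gives a relation
\[
w_1g_1+w_2g_2+w_3g_3=0
\]
in $k[x_0,x_1,x_2]$, where the $w_i$ are linear forms, not all zero. Three ternary forms with no common zero are a regular sequence in any order. Thus each $w_i$ lies in the ideal generated by the two forms $g_j$ with $j\neq i$. As $e>1$, every $w_i$ vanishes, a contradiction.
\end{proof}

\begin{proposition}\label{proposition:ordinary}
A general pointed line in $\P^2$ is ordinary.
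\end{proposition}

\begin{proof}
Call the six polynomials of Lemma~\ref{lemma:independent} $f_0,\dots,f_5$, and form their Wronskian
\[
W=\det\left(\frac{\partial^i f_j}{\partial u^i}\right)_{0\leq i,j\leq5}\in k[a,b,u].
\]
Linear independence gives $W\neq0$. Indeed, the $K$-span of the $f_j$ has a basis of monic polynomials of distinct degrees $n_0,\dots,n_5$, and the Wronskian of that basis has leading coefficient $\prod_{i<j}(n_j-n_i)\neq0$.

A triple $(a_0,b_0,u_0)\in k^3$ determines the line $v=a_0+b_0u$, marked at $u=u_0$, and these pointed lines form a dense open set. If $W(a_0,b_0,u_0)\neq0$, then no nontrivial linear combination of the $f_j(a_0,b_0,u)$ vanishes at $u_0$ together with its first five derivatives. In other words, the pointed line is ordinary.
\end{proof}

\section{Sixth order tangent lines}\label{section:contact}

We now express sixth order contact as the vanishing of a section of a vector bundle, and show that a plane in $X$ gives a simple zero. From here on $d\geq5$, and $V$ is the vector space of forms of degree $d$ on $\P^5$.

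By a {\sl flag} we mean a pair of linear spaces $M\subset H\subset\P^5$ of dimensions $3$ and $4$. Given a flag, set
\[
B=\{(\ell,p): p\in\ell\subset H,\ p\in M\}.
\]
The projection $\pi:B\to M$ identifies $B$ with the bundle of one-dimensional subspaces of $T_H|_M$. So $B$ is a smooth projective variety of dimension $6$.

Let $E$ be the rank $6$ bundle of relative principal parts on $B$ \cite[Section 11.1]{3264} whose fiber at $(\ell,p)$ is
\[
H^0\bigl(\O_\ell(d)\otimes\O_\ell/\mathfrak m_p^6\bigr).
\]
Each $G\in V$ gives a section $s_G$ of $E$, which records the first six Taylor coefficients of $G|_\ell$ at $p$. Because $d\geq5$, these sections span every fiber of $E$. We call a zero of a section {\sl simple} if the differential of the section there is an isomorphism.

\begin{proposition}\label{proposition:simple}
Suppose that $F\in V$ defines a smooth hypersurface $X$, and let $\Lambda\subset X$ be a $2$-plane. For a general flag $M\subset H$, the pair $(\Lambda\cap H,\Lambda\cap M)$ is a point of $B$ and a simple zero of $s_F$.
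\end{proposition}

\begin{proof}
Let $y_1,y_2,y_3$ be linear forms cutting out $\Lambda$, and write
\[
F=y_1G_1+y_2G_2+y_3G_3,\qquad g_i=G_i|_\Lambda .
\]
A common zero of the $g_i$ would be a singular point of $X$. So Section~\ref{section:relations} applies on $\Lambda$, with $e=d-1\geq4$.

The flags for which $\Lambda\cap M$ is a single point form a dense open set. On it, $(\ell,p)=(\Lambda\cap H,\Lambda\cap M)$ defines a morphism onto the variety of pointed lines in $\Lambda$. By Proposition~\ref{proposition:ordinary}, $(\ell,p)$ is ordinary for a general flag.

For such a flag, extend the $y_i$ to coordinates $[x_0:x_1:x_2:y_1:y_2:y_3]$ in which $H=\{x_2=0\}$ and $M=\{x_1=x_2=0\}$. We get a chart of $B$ centered at $(\ell,p)$ by sending $(\alpha,\beta)\in k^3\times k^3$ to the line
\[
u\longmapsto[1:u:0:\alpha_1+\beta_1u:\alpha_2+\beta_2u:\alpha_3+\beta_3u],
\]
marked at $u=0$. On this chart $E$ is trivial with fiber $k[u]/(u^6)$, and
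\[
s_F(\alpha,\beta)=\sum_{i=1}^3(\alpha_i+\beta_iu)\,G_i(1,u,0,\alpha+\beta u)\mod u^6 .
\]
This vanishes at the origin, where its differential is
\[
(\alpha,\beta)\longmapsto\sum_{i=1}^3(\alpha_i+\beta_iu)\,g_i(1,u,0)\mod u^6 .
\]
Since $(\ell,p)$ is ordinary, this linear map is injective. Its source and target both have dimension $6$, so it is an isomorphism.
\end{proof}

\section{Chern class computation}\label{section:count}

It remains to bound the number of simple zeros. The zero locus of $s_F$ is allowed to have other components, of any dimension.

\begin{proposition}\label{proposition:count}
For any flag and any $F\in V$, the section $s_F$ has at most $225d^3-1370d^2+1800d$ simple zeros.
\end{proposition}

\begin{proof}
Since $V$ spans the fibers of $E$, the incidence variety
\[
I=\{(z,G)\in B\times V: s_G(z)=0\}
\]
is a vector bundle of rank $\dim V-6$ over $B$. It is therefore smooth of dimension $\dim V$. The fiber of $I\to V$ over $G$ is the zero scheme of $s_G$, so this map is \'etale at $(z,G)$ exactly when $z$ is a simple zero of $s_G$.

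Suppose that $s_F$ has $N$ distinct simple zeros. The tuples $(z_1,\dots,z_N,G)$ in which the $z_i$ are distinct simple zeros of $s_G$ form a nonempty open subset of $I\times_V\dots\times_VI$. This subset is \'etale over $V$, so its image is open. Hence $s_G$ has at least $N$ zeros for general $G$. By generic smoothness, all zeros of a general $s_G$ are simple, so they are counted by the top Chern class of $E$. Thus
\[
N\leq\int_B c_6(E).
\]

Let $h$ denote the hyperplane class of $M$ and also its pullback to $B$. Let $\O_B(-1)$ be the tautological line bundle, with fiber $T_p\ell$, and put $\zeta=c_1(\O_B(1))$. The filtration of $E$ by order of vanishing at $p$ has quotients $\pi^*\O_M(d)\otimes\O_B(i)$ for $0\leq i\leq5$. As $h^4=0$,
\[
c_6(E)=\prod_{i=0}^5(dh+i\zeta)=225d^3\,h^3\zeta^3+274d^2\,h^2\zeta^4+120d\,h\zeta^5 .
\]
The Segre class formula for a projective bundle \cite[Section 10.1]{3264} reads
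\[
\sum_{j\geq0}\pi_*\zeta^{3+j}=c(T_H|_M)^{-1}=(1+h)^{-5}=1-5h+15h^2-35h^3 .
\]
So $h^3\zeta^3$, $h^2\zeta^4$ and $h\zeta^5$ have degrees $1$, $-5$ and $15$, and
\[
\int_Bc_6(E)=225d^3-1370d^2+1800d. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{theorem:quartic} and \ref{theorem:cubic}]
Let $F$ be an equation of $X$, and let $\Lambda_1,\dots,\Lambda_N$ be any finite collection of distinct planes in $X$. A general flag satisfies the conclusion of Proposition~\ref{proposition:simple} for all of them at once. The lines $\Lambda_i\cap H$ are distinct, because a general $H$ contains none of the finitely many lines in which two of the planes meet. So $s_F$ has at least $N$ simple zeros, and Proposition~\ref{proposition:count} gives Theorem~\ref{theorem:cubic}.

Finally, with $t=d-5\geq0$,
\begin{multline*}
(35d^4-150d^3+120d^2)-(225d^3-1370d^2+1800d)\\
=5d\,(7t^3+30t^2+73t+130)>0,
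\end{multline*}
and Theorem~\ref{theorem:quartic} follows.
\end{proof}

\begin{remark}\label{remark:degrees}
When $d=5$, a line with sixth order contact lies in the hypersurface. Accordingly, the bound of Theorem~\ref{theorem:cubic} becomes $2875$, the number of lines on a general quintic threefold.

The range $d\geq5$ is the one in which Theorem~\ref{theorem:quartic} is proved in \cite[Theorem 4.1]{PRST}, although the introduction of that paper leaves the hypothesis out. Some restriction is necessary: there are infinitely many planes when $d\leq2$, and the quartic polynomial is negative at $d=3$. Neither that proof nor this one covers $d=4$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{BM}
Roya Beheshti and Shibashis Mukhopadhyay.
\newblock Higher-order tangent lines to smooth hypersurfaces.
\newblock {\em arXiv:2610.28558}, 2026.

\bibitem{DIO}
Alex Degtyarev, Ilia Itenberg, and John~Christian Ottem.
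\newblock Planes in cubic fourfolds.
\newblock {\em Algebr. Geom.}, 10(2):228--258, 2023.

\bibitem{3264}
David Eisenbud and Joe Harris.
\newblock {\em 3264 and all that: a second course in algebraic geometry}.
\newblock Cambridge University Press, Cambridge, 2016.

\bibitem{HMNW}
Tadahito Harima, Juan~C. Migliore, Uwe Nagel, and Junzo Watanabe.
\newblock The weak and strong Lefschetz properties for Artinian $K$-algebras.
\newblock {\em J. Algebra}, 262(1):99--126, 2003.

\bibitem{MMO}
Stephen McKean, Giosu\`e Muratore, and Wern Juin~Gabriel Ong.
\newblock Quadratic counts of highly tangent lines to hypersurfaces.
\newblock {\em arXiv:2504.21664}, 2025.

\bibitem{OSS}
Christian Okonek, Michael Schneider, and Heinz Spindler.
\newblock {\em Vector bundles on complex projective spaces}.
\newblock Progress in Mathematics 3. Birkh\"auser, Boston, 1980.

\bibitem{PRST}
Anand Patel, Eric Riedl, Geoffrey Smith, and Dennis Tseng.
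\newblock Lines highly tangent to a hypersurface.
\newblock {\em arXiv:2208.04393}, 2022.

\bibitem{Segre}
B.~Segre.
\newblock The maximum number of lines lying on a quartic surface.
\newblock {\em Quart. J. Math. Oxford Ser.}, 14:86--96, 1943.

\end{thebibliography}

\end{document}
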